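\documentclass[12pt, a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath}
\usepackage{amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\title{A short proof of the existence of KPP fronts with a non-linear loss inside a cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the travelling fronts of a KPP reaction-diffusion system in a cylinder, with a shear flow, an arbitrary Lewis number and a non-linear heat loss distributed in the domain. Giletti determined their speeds and their limits behind the reaction zone. We give a short, self-contained proof of his results. All admissible speeds, the minimal one included, come from a single construction, which needs no sub-solution for temperature other than zero. A small heat source is added and then removed, and a weighted integral identity keeps the front from disappearing in the limit.
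\end{abstract}

\section{Introduction and main results}\label{sec:intro}

Flames in a shear flow are often modelled by a system for a temperature $T$ and a reactant concentration $Y$. Such a system has no comparison principle, and when the two diffusivities differ even the boundedness of $T$ requires an argument. For KPP reactions with heat loss through the boundary, fronts were constructed by Berestycki, Hamel, Kiselev and Ryzhik \cite{BHKR} when the Lewis number is 1, and by Hamel and Ryzhik \cite{HR1} for all Lewis numbers; see \cite{HR2} for the adiabatic case. Giletti \cite{G1} treated a loss acting inside the domain:
\begin{equation}\label{eqn:sys}
\left\{
\begin{array}{l}
T_t+u(y)T_x=\Delta T+f(y,T)Y-h(y,T),\vspace{3pt}\\
Y_t+u(y)Y_x=D\Delta Y-f(y,T)Y,
\end{array}
\right.
\end{equation}
where $D=\mathrm{Le}^{-1}>0$. The equations hold in $\Omega=\mathbb{R}_x\times\omega_y\subset\mathbb{R}^d$, with $\omega$ a smooth bounded domain, and
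\begin{equation}\label{eqn:neumann}
\partial_nT=\partial_nY=0\quad\mbox{on }\partial\Omega .
\end{equation}
The flow $u\in C^{0,\alpha}(\overline\omega)$ satisfies $\int_\omega u=0$. The functions $f$ and $h$ belong to $C^1(\overline\omega\times[0,+\infty))$. Writing $a(y)=\partial_Tf(y,0)$ and $b(y)=\partial_Th(y,0)$, we assume that for some $K>0$, all $s>0$ and all $y\in\overline\omega$,
\begin{equation}\label{eqn:hyp}
0<f(y,s)\le a(y)s,\qquad 0\le b(y)s\le h(y,s)\le Ks,\qquad \int_\omega b>0 .
\end{equation}
In \cite{G1} it is also assumed that $f$ is nondecreasing in $T$, that $f(\cdot,+\infty)=+\infty$, and that $f$ and $h$ are $C^{1,\alpha}$ in $T$ near $0$. We will not need these three conditions.

By a \emph{front of speed $c$} we mean a classical solution of
\begin{equation}\label{eqn:front}
\left\{
\begin{array}{rcl}
\Delta T+(c-u(y))T_x+f(y,T)Y-h(y,T)&=&0,\vspace{3pt}\\
D\Delta Y+(c-u(y))Y_x-f(y,T)Y&=&0
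\end{array}
\right.
\end{equation}
and (\ref{eqn:neumann}), with $T>0$ and $0<Y<1$, such that, uniformly in $y$,
\begin{equation}\label{eqn:infty}
T(+\infty,\cdot)=0,\qquad Y(+\infty,\cdot)=1,\qquad T_x(-\infty,\cdot)=Y_x(-\infty,\cdot)=0 .
\end{equation}

The admissible speeds are described by an eigenvalue problem on the cross-section. For $\lambda\in\mathbb{R}$, let $\mu(\lambda)$ (denoted by $\mu_{h,f}(\lambda)$ in \cite{G1}) and $\phi_\lambda>0$ be the principal eigenvalue and eigenfunction of
\begin{equation}\label{eqn:eigen}
-\Delta_y\phi_\lambda-\lambda u\phi_\lambda+(b-a)\phi_\lambda=\mu(\lambda)\phi_\lambda\ \mbox{ in }\omega,\qquad \partial_n\phi_\lambda=0\ \mbox{ on }\partial\omega,
\end{equation}
with $\int_\omega\phi_\lambda^2=1$. Set $k(\lambda)=\lambda^2-\mu(\lambda)$. The Rayleigh formula shows that $\mu$ is continuous and, with a constant test function, that it is bounded from above. Hence, when $\mu(0)<0$, the quotient $k(\lambda)/\lambda$ tends to $+\infty$ at both ends of $(0,+\infty)$, and
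$$c^*:=\min_{\lambda>0}\frac{k(\lambda)}{\lambda}$$
is attained at some $\lambda^*>0$.

Our first statement is Theorem 1 of \cite{G1}.

\begin{theorem}\label{th:qualit}
If $(T,Y)$ is a front of speed $c$, then $\mu(0)<0$, $c>0$ and $c\ge c^*$. Moreover $T$ is bounded, $T(-\infty,\cdot)=0$, and $Y(-\infty,\cdot)$ is a constant $Y_\infty\in(0,1)$.
\end{theorem}

The main result is the converse.

\begin{theorem}\label{th:exist}
Suppose that $\mu(0)<0$. For every $c>0$ such that $c\ge c^*$, there is a front of speed $c$. It has all the properties listed in Theorem~$\ref{th:qualit}$.
\end{theorem}

\begin{remark}
\upshape This contains both parts of Theorem 2 of \cite{G1}. Part (a) there is the case $c>\max(0,c^*)$. Part (b) asserts that $c^*>0$ and that a front of speed $c^*$ exists if $\sup_{\mathbb{R}}(\mu(\lambda)-\lambda^2)<0$. This hypothesis reads $\inf_{\mathbb{R}}k>0$, so it gives $\mu(0)<0$ and $c^*=k(\lambda^*)/\lambda^*>0$, and Theorem~\ref{th:exist} applies. The necessary and sufficient condition formed by our two theorems is stated in \cite[Theorem 1.1(a)]{G2}, with a reference to \cite{G1}. Our contribution is the proof. The third theorem of \cite{G1}, on the Cauchy problem, is a separate matter and is not discussed here.
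\end{remark}

In \cite{G1}, fronts with $c>c^*$ are trapped between explicit sub- and super-solutions. The sub-solution for $T$ degenerates at $c^*$, and the minimal speed needs a second, longer argument, which locates the interface through a lower bound on $|\nabla Y|$. The same division into two cases appears in later work on related non-cooperative systems. There the critical front is obtained as a limit of faster ones, with the help of Harnack inequalities and rescaling \cite{CW,LWZ}, or from barriers designed for that speed \cite{GN,ZXWS}.

We avoid this division by adding a heat source of size $\varepsilon$. Zero is then a sub-solution but not a solution, so the Schauder theorem gives a non-trivial solution for every admissible $c$. We translate it so that an integral of $e^{\beta x}T$ equals 1, for a small $\beta>0$. This single normalization yields the limits at $+\infty$ and, since the cold state is unstable, prevents $T$ from vanishing as $\varepsilon\to0$. The qualitative properties come from integrating the equations satisfied by $T$, $Y+Y^2$, $\log Y$ and $\log T$. No blow-up argument is used.

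Several ingredients are borrowed. The exponential barriers, the use of the Schauder theorem and the integral bounds on $fY$ and $|\nabla Y|^2$ follow \cite{BHKR,G1,HR1,HR2}. Fixing the translation before passing to a limit is standard, see \cite{BN}. Exponentially weighted integrals belong to the Laplace transform method of \cite{DK}. Integrating the equation for $\log Y$ is the device behind the final size relation of Kermack and McKendrick \cite{KM}. The computation with $\log T$ is a form of Picone's inequality, and the function $\chi$ of Section~\ref{sec:barriers} is the usual corrector for a shear flow.

Theorem~\ref{th:qualit} is proved in Section~\ref{sec:qualit} and Theorem~\ref{th:exist} in Section~\ref{sec:exist}.

\section{Qualitative properties of travelling fronts}\label{sec:qualit}

\subsection{Notation and linear tools}

Fix $c\in\mathbb{R}$ and $p>d$. Solutions are understood to lie in $W^{2,p}_{loc}(\overline\Omega)$ and to satisfy the Neumann condition. Integrals with no domain are over $\Omega$. Constants $C$ may depend on $c$ and on the data, but not on the parameter $\varepsilon$ introduced below. For $\kappa\in\{1,D\}$, put
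$$L_\kappa=\kappa\Delta+(c-u)\partial_x,\qquad L_\kappa^*=\kappa\Delta-(c-u)\partial_x,$$
and write $L=L_1$, $\mathcal{L}=L+a-b$ and $\mathcal{L}^*=L^*+a-b$. By (\ref{eqn:eigen}),
\begin{equation}\label{eqn:modes}
\begin{array}{rcl}
\mathcal{L}(e^{-\lambda x}\phi_\lambda)&=&(k(\lambda)-c\lambda)\,e^{-\lambda x}\phi_\lambda,\vspace{3pt}\\
\mathcal{L}^*(e^{\lambda x}\phi_\lambda)&=&(k(\lambda)-c\lambda)\,e^{\lambda x}\phi_\lambda .
\end{array}
\end{equation}
The first equation of (\ref{eqn:front}) can be written $\mathcal{L}T=R$, where
$$R=\big(aT-f(y,T)Y\big)+\big(h(y,T)-bT\big).$$
For $T\ge0$ and $0\le Y\le1$, the hypotheses on $f$ and $h$ give, with $K'=K+\max a$,
\begin{equation}\label{eqn:R}
0\le R\le K'T,\qquad R=o(T)\ \mbox{ as }(T,Y)\to(0,1),\mbox{ uniformly in }y .
\end{equation}

Let $Q_r(s)=(s-r,s+r)\times\omega$. Let $\eta_n(x)\in[0,1]$ be cut-off functions, equal to 1 for $|x|\le n$ and to 0 for $|x|\ge n+1$, and bounded in $C^2$ uniformly in $n$. We use three standard linear facts; see \cite{ADN} and \cite[Chapters 8 and 9]{GT} for the first.

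\medskip\noindent
\textbf{(F1) Local estimates.} If $L_\kappa w+Vw=G$ with $V$ and $G$ bounded, then
$$\|w\|_{W^{2,p}(Q_1(s))}\le C\big(\|w\|_{L^1(Q_2(s))}+\|G\|_{L^\infty(Q_2(s))}\big),$$
where $C$ is independent of $s$ and depends on $V$ only through a bound on $\|V\|_\infty$. The left side controls the $C^{1,1-d/p}$ norm. If moreover $G=0$, $w\ge0$ and $w\not\equiv0$, the Harnack inequality gives $w>0$ and $|\nabla w|\le Cw$ in $\overline\Omega$.

\medskip\noindent
\textbf{(F2) Comparison.} Let $N>0$. If $w$ is bounded from above and $(N-L_\kappa)w\le0$, then $w\le0$. For $G\in L^\infty(\Omega)$, the equation $(N-L_\kappa)w=G$ has a unique bounded solution. (For the first claim, apply the maximum principle to $w-\delta\cosh(\sigma x)$ with $\sigma$ small, and let $\delta\to0$. For the second, solve with right side $\eta_nG$ by the Lax--Milgram lemma, and let $n\to+\infty$ using $|w|\le\|G\|_\infty/N$ and (F1).)

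\medskip\noindent
\textbf{(F3) Green's formula.} Let $\zeta=\rho(x)\phi(y)$, where $|\rho'|+|\rho''|\le C\rho$, $\phi$ and $\Delta_y\phi$ are bounded, and $\partial_n\phi=0$. If $\rho w$ and $\rho L_\kappa w$ are integrable, then $\int\zeta L_\kappa w=\int wL_\kappa^*\zeta$. (Integrate by parts against $\eta_n\zeta$ and let $n\to+\infty$.)

\subsection{Bounds on temperature}

We prove the basic estimate for a perturbed system, so that it can be used again in Section~\ref{sec:exist}. Let $g$ be the indicator function of $\{-1<x<0\}$. Put $f_0=f$, and $f_\varepsilon=\min(f,1/\varepsilon)$ for $0<\varepsilon\le1$. For $0\le\varepsilon\le1$, consider
\begin{equation}\label{eqn:eps}
LT+F-h(y,T)=\varepsilon(T-g),\qquad L_DY=F,\qquad\mbox{where }F=f_\varepsilon(y,T)Y .
\end{equation}
For $\varepsilon=0$ this is (\ref{eqn:front}).

\begin{lemma}\label{lm:bounds}
There is a constant $C$ such that, for all $\varepsilon\in[0,1]$, every solution of $(\ref{eqn:eps})$ with $0\le T=O(1+|x|)$ and $0\le Y\le1$ satisfies
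$$\int T\le C,\qquad \|T\|_{W^{2,p}(Q_1(s))}+\|Y\|_{W^{2,p}(Q_1(s))}\le C\quad\mbox{for all }s\in\mathbb{R}.$$
Moreover $T$, $\nabla T$ and $\nabla Y$ tend to $0$ as $|x|\to+\infty$, uniformly in $y$.
\end{lemma}
\textbf{Proof.} We have $L_D(Y+Y^2)=(1+2Y)F+2D|\nabla Y|^2$. Integrating against $\eta_n$ gives
$$\int\eta_n\big(F+2D|\nabla Y|^2\big)\le\int(Y+Y^2)L_D^*\eta_n\le C,$$
since $L_D^*\eta_n$ is bounded and supported in two slabs of length one. Thus $\int F+\int|\nabla Y|^2\le C$.

Let $m$ and $\varphi>0$ be the principal Neumann eigenvalue and eigenfunction of $-\Delta_y+b$ in $\omega$. Then $m>0$, because $m\int_\omega\varphi=\int_\omega b\varphi$. For small $\sigma>0$, the function $\zeta=\varphi(y)/\cosh(\sigma x)$ satisfies
$$(b-L^*)\zeta\ge\big(m-\sigma^2-\sigma\|c-u\|_\infty\big)\zeta\ge\frac m2\,\zeta .$$
On the other hand $(b-L)T\le F+g$, because $h\ge bT$. As $T$ grows at most linearly, (F3) applies and gives
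$$\frac m2\int T\zeta\le\int(F+g)\zeta\le C .$$
Letting $\sigma\to0$, we obtain $\int T\le C$.

Now $LT+VT=-\varepsilon g$ with $|V|\le K'+1$. Hence (F1) gives the $W^{2,p}$ bound on $T$, and shows that $T$ and $\nabla T$ tend to $0$ as $|x|\to+\infty$. In particular $F\le aT\le C$, and (F1) gives the bound on $Y$. Finally $\nabla Y$ is uniformly continuous and square integrable, so it tends to $0$. $\Box$

\medskip
In the rest of this section $(T,Y)$ is a front of speed $c$. By (\ref{eqn:infty}), $T=O(1+|x|)$, so Lemma~\ref{lm:bounds} applies with $\varepsilon=0$. Thus $T$ is bounded and integrable, and $T(-\infty,\cdot)=0$.

\subsection{The left limit for concentration}

For a function $w$ satisfying the Neumann condition, define the flux
$$J_w(x)=\int_\omega\big(Dw_x+(c-u)w\big)\,dy,\qquad\mbox{so that}\qquad J_w'(x)=\int_\omega L_Dw\,dy .$$
Since $u$ has mean zero and $\omega$ is smooth and connected,
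\begin{equation}\label{eqn:flux}
\big|J_w(x)-c|\omega|\,w(x,y)\big|\le C\max_{\overline\omega}|\nabla w(x,\cdot)|\qquad\mbox{for all }(x,y)\in\overline\Omega .
\end{equation}
Take first $w=Y$. Then $J_Y(+\infty)=c|\omega|$ and $J_Y(-\infty)=c|\omega|-\int F$. As $\nabla Y\to0$, (\ref{eqn:flux}) shows that
$$c|\omega|\,\big(1-Y(x,y)\big)\longrightarrow\int F>0\qquad\mbox{as }x\to-\infty,\mbox{ uniformly in }y .$$
Hence $c>0$, and $Y$ tends to a constant $Y_\infty<1$.

Take next $w=\log Y$. Since $f(y,T)$ is bounded, $\nabla w$ is bounded by (F1). We have $J_w(+\infty)=0$ and
$$L_Dw=f(y,T)-D|\nabla w|^2\le aT ,$$
so $J_w\ge-\int aT$ on $\mathbb{R}$. By (\ref{eqn:flux}), $c|\omega|\log Y$ is bounded from below. Therefore $Y_\infty>0$.

\subsection{The sign of $\mu(0)$}

Since $T>0$ and $Y<1$, we have $R>0$. Testing $\mathcal{L}T=R$ against $\phi_0$ and using (\ref{eqn:modes}), we find
$$k(0)\int T\phi_0=\int R\phi_0>0 .$$
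Thus $\mu(0)=-k(0)<0$.

\subsection{The inequality $c\ge c^*$}

The function $v=\log T$ is bounded from above, and $\nabla v$ is bounded by (F1). So there are $\lambda\ge0$ and a sequence $x_n\to+\infty$ such that $v(x_n,y)/x_n\to-\lambda$ uniformly in $y$. Write $\phi=\phi_\lambda$, multiply the equation
$$\Delta v+|\nabla v|^2+(c-u)v_x+a-b=R/T$$
by $\phi^2$, and integrate over $\omega$. After integrating $\phi^2\Delta_yv$ by parts, we use
$$v_x^2\ge-2\lambda v_x-\lambda^2,\qquad \phi^2|\nabla_yv|^2-2\phi\nabla\phi\cdot\nabla_yv\ge-|\nabla\phi|^2,$$
and the identity $\int_\omega(|\nabla\phi|^2+(b-a)\phi^2)=\mu(\lambda)+\lambda\int_\omega u\phi^2$. The result is
$$\frac{d}{dx}\int_\omega\big(v_x+(c-u-2\lambda)v\big)\phi^2\,dy-\lambda^2-\mu(\lambda)-\lambda\int_\omega u\phi^2\le\int_\omega\frac RT\,\phi^2\,dy .$$
Average over $x\in(0,x_n)$ and let $n\to+\infty$. The right side tends to $0$ by (\ref{eqn:infty}) and (\ref{eqn:R}), and the first term tends to $-c\lambda+\lambda\int_\omega u\phi^2+2\lambda^2$. This leaves $k(\lambda)\le c\lambda$. Since $k(0)>0$, we have $\lambda>0$, and so $c\ge k(\lambda)/\lambda\ge c^*$. Theorem~\ref{th:qualit} is proved. $\Box$

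\section{Existence of fronts with all admissible speeds}\label{sec:exist}

From now on $\mu(0)<0$, $c>0$ and $c\ge c^*$. We write $Z=1-Y$.

\subsection{Supersolutions and weights}\label{sec:barriers}

Let $E=e^{-\lambda^*x}\phi_{\lambda^*}/\min\phi_{\lambda^*}$. By (\ref{eqn:modes}) and $c\ge c^*$,
\begin{equation}\label{eqn:E}
\mathcal{L}E\le0,\qquad E\ge g .
\end{equation}
Since $u$ has mean zero, there is $\chi\in C^2(\overline\omega)$ with $-D\Delta_y\chi=u$ and $\partial_n\chi=0$. For $s>0$, a direct computation gives
$$\frac{L_De^{s(\chi-x)}}{e^{s(\chi-x)}}=\frac{L_D^*e^{s(\chi+x)}}{e^{s(\chi+x)}}=-cs+Ds^2\big(1+|\nabla\chi|^2\big).$$
As $c>0$ and $k(0)>0$, we can fix $\beta>0$ so small that
$$2\beta\le\lambda^*,\qquad 4\beta D\big(1+\|\nabla\chi\|_\infty^2\big)\le c,\qquad \gamma:=k(\beta)-c\beta>0 .$$
The functions $B=e^{2\beta(\chi-x)}$, $\Theta=e^{\beta(\chi+x)}$ and $\Psi=e^{\beta x}\phi_\beta$ then satisfy the Neumann condition and
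\begin{equation}\label{eqn:weights}
L_DB\le-c\beta B,\qquad L_D^*\Theta\le-\frac{c\beta}{2}\,\Theta,\qquad \mathcal{L}^*\Psi=\gamma\Psi .
\end{equation}

\subsection{The problem with a source}

\begin{lemma}\label{lm:source}
For each $\varepsilon\in(0,1]$, the system $(\ref{eqn:eps})$ has a bounded solution such that $T\ge0$, $T\not\equiv0$, $0\le Y\le1$ and $T+Z=O(e^{-2\beta x})$ as $x\to+\infty$.
\end{lemma}
\textbf{Proof.} Let $N=K+1+\varepsilon^{-1}$ and $M=1+\varepsilon^{-2}$. Since $2\beta\le\lambda^*$, we can choose $A>0$ such that $\min(aE,\varepsilon^{-1})\le c\beta AB$ in $\overline\Omega$. Let $\mathcal{C}$ be the set of pairs $(T,Z)$ of continuous functions on $\overline\Omega$ with
$$0\le T\le\min(M,E),\qquad 0\le Z\le\min(1,AB).$$
It is a nonempty closed convex subset of the Banach space of continuous pairs with norm $\sup e^{-|x|}(|T|+|Z|)$. On $\mathcal{C}$, convergence in this norm is locally uniform convergence.

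Given $(T,Z)\in\mathcal{C}$, put $F=f_\varepsilon(y,T)(1-Z)$, and let $(\widetilde T,\widetilde Z)$ be the bounded solution of
$$(N-L)\widetilde T=P:=(N-\varepsilon)T-h(y,T)+F+\varepsilon g,\qquad (N-L_D)\widetilde Z=S:=NZ+F .$$
We have $P\ge0$ because $N-\varepsilon\ge K$, and clearly $S\ge0$. From $F\le aT$, $F\le\varepsilon^{-1}(1-Z)$, (\ref{eqn:E}) and (\ref{eqn:weights}), we also get
\begin{align*}
P&\le(N-\varepsilon)M+\varepsilon^{-1}+\varepsilon=(N-L)M,\\
P&\le(N-\varepsilon+a-b)E+\varepsilon E\le(N-L)E,\\
S&\le NZ+N(1-Z)=(N-L_D)1,\\
S&\le(N+c\beta)AB\le(N-L_D)(AB).
\end{align*}
By (F2), $(\widetilde T,\widetilde Z)\in\mathcal{C}$. By (F1), the map $(T,Z)\mapsto(\widetilde T,\widetilde Z)$ has relatively compact range. It is continuous by this compactness and the uniqueness in (F2). The Schauder theorem provides a fixed point $(T,Z)$, and then $(T,1-Z)$ solves (\ref{eqn:eps}). Finally $T\not\equiv0$ because $g\not\equiv0$. $\Box$

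\subsection{Normalization and passage to the limit}

Let $(T_\varepsilon,Y_\varepsilon)$ be given by Lemma~\ref{lm:source}. By Lemma~\ref{lm:bounds}, these functions are bounded and Lipschitz continuous uniformly in $\varepsilon$. In particular $f_\varepsilon(y,T_\varepsilon)=f(y,T_\varepsilon)$ for small $\varepsilon$, and we consider only such $\varepsilon$.

The functions $e^{\beta x}T_\varepsilon$ and $e^{\beta x}Z_\varepsilon$ are integrable, which justifies the two uses of (F3) below. A translation by $s$ in $x$ multiplies the positive number $\int T_\varepsilon\Psi$ by $e^{-\beta s}$. We may therefore translate the solution so that
\begin{equation}\label{eqn:norm}
\int T_\varepsilon\Psi=1 .
\end{equation}
This preserves the bounds of Lemma~\ref{lm:bounds} and replaces $g$ by a translate $g_\varepsilon$, about which we only need to know that $0\le g_\varepsilon\le1$.

\subsubsection*{Uniform limits on the right}

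Test the inequality $-L_DZ_\varepsilon\le aT_\varepsilon$ against $\Theta$. By (\ref{eqn:weights}), (\ref{eqn:norm}) and $\Theta\le C\Psi$,
$$\frac{c\beta}{2}\int Z_\varepsilon\Theta\le\int aT_\varepsilon\Theta\le C .$$
Hence $\int e^{\beta x}(T_\varepsilon+Z_\varepsilon)\le C$. The functions $T_\varepsilon+Z_\varepsilon$ are nonnegative and uniformly Lipschitz, so
\begin{equation}\label{eqn:right}
T_\varepsilon+Z_\varepsilon\to0\quad\mbox{as }x\to+\infty,\mbox{ uniformly in }y\mbox{ and }\varepsilon .
\end{equation}

\subsubsection*{Temperature does not vanish}

Let $R_\varepsilon$ be the function $R$ evaluated at $(T_\varepsilon,Y_\varepsilon)$. By (\ref{eqn:R}) and (\ref{eqn:right}), there is $x_0$ independent of $\varepsilon$ such that $R_\varepsilon\le\frac\gamma2T_\varepsilon$ for $x\ge x_0$. The first equation of (\ref{eqn:eps}) gives
$$\mathcal{L}T_\varepsilon=R_\varepsilon+\varepsilon(T_\varepsilon-g_\varepsilon)\le R_\varepsilon+\varepsilon T_\varepsilon .$$
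Testing against $\Psi$ and using (\ref{eqn:weights}) and (\ref{eqn:norm}), we obtain
\begin{equation}\label{eqn:mass}
\gamma=\int\Psi\,\mathcal{L}T_\varepsilon\le\varepsilon+\frac\gamma2+K'\int_{\{x<x_0\}}T_\varepsilon\Psi .
\end{equation}

\subsubsection*{The limit is a front}

By Lemma~\ref{lm:bounds}, along a sequence $\varepsilon\to0$ the pair $(T_\varepsilon,Y_\varepsilon)$ converges in $C^1_{loc}(\overline\Omega)$ and weakly in $W^{2,p}_{loc}(\overline\Omega)$. The limit $(T,Y)$ is a bounded solution of (\ref{eqn:front}) and (\ref{eqn:neumann}), with $T\ge0$ and $0\le Y\le1$. It is classical by Schauder regularity.

By (\ref{eqn:right}), $T(+\infty,\cdot)=0$ and $Y(+\infty,\cdot)=1$. Since $\Psi$ is integrable on $\{x<x_0\}$, dominated convergence in (\ref{eqn:mass}) gives
$$K'\int_{\{x<x_0\}}T\Psi\ge\frac\gamma2>0 .$$
Thus neither $T$ nor $Y$ vanishes identically, and both are positive by (F1). Then $L_DY>0$, so $Y<1$ by the strong maximum principle and the Hopf lemma. Lastly, Lemma~\ref{lm:bounds} with $\varepsilon=0$ gives $T_x(-\infty,\cdot)=Y_x(-\infty,\cdot)=0$. Hence $(T,Y)$ is a front of speed $c$, and Theorem~\ref{th:qualit} applies to it. Theorem~\ref{th:exist} is proved. $\Box$

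\end{document}
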